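\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cp}{Cap}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Brownian particle coupled with a critical Gaussian field: exact exponents at every coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Brownian particle that is pushed by a massless Gaussian field and acts back on it, the whole system being in thermal equilibrium. In dimensions one and two the expansion in the coupling diverges, and the nature of the motion has remained open. We determine the growth of the mean square displacement in every dimension and at every coupling, for both conserved and non-conserved dynamics of the field. The main case is the conserved field in the plane. There the growth is $t^{\alpha+o(1)}$ with $\alpha=\max\{4/(4+\gamma^2),1/2\}$, where $\gamma$ is the dimensionless coupling. The exponent therefore decreases continuously up to $\gamma=2$ and is constant afterwards.
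\end{abstract}

\section{Introduction}

In \cite{DD1,DD2}, D.~S.~Dean and V.~D\'emery studied a model for the motion of an inclusion in a fluctuating medium, such as a protein in a membrane. At the critical point of the medium, the position $X\in\R^d$ of the inclusion and the order parameter $h$ have energy $\frac12\int|\nabla h|^2-g\,h(X)$. At unit temperature they evolve by
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
dX(t)=g\nabla h(t,X(t))\,dt+\sqrt2\,db(t),\\[2mm]
dh(t)=\kappa(-\Delta)^{\frac z2-1}\big(\Delta h(t)+g\delta_{X(t)}\big)dt
+\sqrt{2\kappa}\,(-\Delta)^{\frac{z-2}{4}}dW(t).
\end{array}
\right.
\end{equation}
Here $b$ is a Brownian motion, $dW/dt$ is an independent space-time white noise, and only the Fourier modes $|k|\le1$ of the field are retained. The term $g\delta_{X(t)}$ is the feedback of the particle, and $\kappa>0$ is the mobility of the field. The choice $z=2$ gives the non-conserved dynamics (model A), and $z=4$ gives the conserved one (model B). We allow any $z\in[2,4]$ and measure the coupling $g>0$ by
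\[
\gamma^2:=g^2/(2\pi)^{d-1}.
\]
The particle starts at the origin, with the field in equilibrium around it. The expectation $E$ is over both the initial field and the noises. Section~\ref{sec:not} gives a precise definition of the process.

The diffusion constant was computed in \cite{DD1,DD2} for a fast field and for weak coupling. The conclusions of \cite{DD2} ask what happens at strong coupling, and whether the fluctuations of the field can make the diffusion anomalous. D\'emery and Gambassi \cite{DG} found that for a critical field in $d\le2$ the first correction to the diffusion coefficient keeps growing in time, and they read this as a possible sign of anomalous diffusion. See \cite{Ga} for a recent review. To our knowledge, no exponent has been established in these dimensions at any fixed $g>0$.

Much more is known when the field is frozen. In the plane one then has a diffusion in a log-correlated potential. It was predicted in \cite{BCGL,CL} that, for $\gamma\le2$, such a diffusion needs a time $L^{2+\gamma^2/2}$ to travel a distance $L$. For a lattice version, Biskup, Ding and Goswami \cite{BDG} proved this for the mean exit time and obtained the corresponding lower bound on the displacement. Armstrong, Bou-Rabee and Kuusi \cite{ABK} recently constructed the scaling limit at weak disorder. These results do not cover (\ref{sys}), where all wavelengths below $t^{1/z}$ are renewed by time $t$, and the renewed field depends on the path of the particle.

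The purpose of this paper is to answer the question of \cite{DD2} for the critical field (\ref{sys}). We write $f\asymp f'$ if the ratio stays between two positive constants in the limit considered.

\begin{theorem}[first version]\label{t1}
Let $d=2$, $2<z\le4$ and $\gamma,\kappa>0$. Then
\[
\lim_{t\to\infty}\frac{\log E|X(t)|^2}{\log t}=\frac2\zeta,
\qquad \zeta:=\min\Big\{z,\;2+\frac{\gamma^2}{2}\Big\}.
\]
If $2+\gamma^2/2>z$, then moreover $E|X(t)|^2\asymp t^{2/z}$.
\end{theorem}

In Section~\ref{sec:main} we prove an equivalent statement on the Laplace transform, Theorem~\ref{t3}. The remaining values of $d$ and $z$ are simpler.

\begin{theorem}\label{t2}
Let $2\le z\le4$ and $\gamma,\kappa>0$. As $t\to\infty$:
\begin{itemize}
\item[(i)] if $d=1$, then $E|X(t)|^2\asymp t^{1/z}$;
\item[(ii)] if $d=2$ and $z=2$, then $E|X(t)|^2\asymp t/\log t$;
\item[(iii)] if $d\ge3$, then $E|X(t)|^2/t$ has a finite and positive limit.
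\end{itemize}
\end{theorem}

For the two physical dynamics, the mean square displacement is thus of the following order.
\[
\begin{array}{c|ccc}
 & d=1 & d=2 & d\ge3\\ \hline
\text{model A} & t^{1/2} & t/\log t & t\\
\text{model B} & t^{1/4} & t^{\max\{4/(4+\gamma^2),\,1/2\}+o(1)} & t
\end{array}
\]
The minimum defining $\zeta$ reflects two ways of moving. The particle can cross the barriers of the existing landscape, or it can carry along the well that it has dug. Theorem~\ref{t1} says that it uses the faster one and that combining the two does not improve the exponent. For model B the change occurs at $\gamma=2$.

The proof starts from the variational formula for reversible processes \cite{KV,DFGW}. For the upper bound we need a coordinate that nearly follows the particle but varies little under the motion of both the particle and the field. We build it by composing one map for each band of wavelengths. The bands have a fixed, large logarithmic width. As a result, the sensitivity of each map to the field costs only a constant, while its gradient has almost the optimal size. For static potentials, submultiplicativity over scales was used in \cite{BO}. The input for one band is a moment bound on capacities. Its proof uses Keller--Dykhne duality \cite{Ke,Dy} together with Gaussian concentration, as in \cite{BDG}, and compares crossings by conformal maps, an idea from \cite{DF,DDDF}.

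Section~\ref{sec:not} fixes the notation and states Theorem~\ref{t3}. Section~\ref{sec:lem} collects the auxiliary estimates. Theorems~\ref{t3} and~\ref{t2} are proved in Sections~\ref{sec:main} and~\ref{sec:two}. Appendix~\ref{app} constructs the process.

\section{Notation and Results}\label{sec:not}

The potential $\phi=gh$ has spectral measure and relaxation rates
\[
\nu(dk):=\frac{\gamma^2}{2\pi}\,\frac{\mathbf 1_{\{|k|\le1\}}}{|k|^2}\,dk,
\qquad \omega_k:=\kappa|k|^z .
\]
Put $G_t(x):=-\int k\sin(k\cdot x)e^{-\omega_kt}\nu(dk)$ and $K_t:=-\partial_tG_t$. Let $\eta$ be the centered Gaussian vector field, independent of $b$, with
\[
E\,\eta_i(t,x)\eta_j(s,y)=\int k_ik_j\cos(k\cdot(x-y))\,e^{-\omega_k|t-s|}\,\nu(dk).
\]
Eliminating the field from (\ref{sys}) by Duhamel's formula, as in \cite{BaDG}, gives
\begin{equation}\label{vol}
dX(t)=\Big[\eta(t,X(t))+G_t(X(t))+\int_0^tK_{t-s}(X(t)-X(s))\,ds\Big]dt+\sqrt2\,db(t).
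\end{equation}
We take (\ref{vol}), with $X(0)=0$, as the definition of $X$. Set
\[
m(t):=EX_1(t)^2=\frac1dE|X(t)|^2,\qquad
D(\lambda):=\frac{\lambda^2}{2}\int_0^\infty e^{-\lambda t}m(t)\,dt .
\]
By Lemma~\ref{l:var} below, Theorem~\ref{t1} is equivalent to the following statement.

\begin{theorem}[second version of Theorem~\ref{t1}]\label{t3}
Let $d=2$ and $2<z\le4$. Then $D(\lambda)=\lambda^{1-2/\zeta+o(1)}$ as $\lambda\to0$. If $2+\gamma^2/2>z$, then $D(\lambda)\asymp\lambda^{1-2/z}$.
\end{theorem}

We shall work with periodic approximations of period $\Lambda$. Let $k$ range over the finite set $\{k\in(2\pi/\Lambda)\mathbb Z^d:0<|k|\le1\}$, and put
\[
\nu_k:=\Big(\frac{2\pi}{\Lambda}\Big)^d\frac{\gamma^2}{2\pi|k|^2},\quad
\chi_k(x):=\sqrt{\nu_k}\,(\cos k\cdot x+\sin k\cdot x),\quad
\phi:=\sum_k\xi_k\chi_k .
\]
Whenever $a_k=a_{-k}$, we have
\begin{equation}\label{cov}
\sum_ka_k\chi_k(x)\chi_k(y)=\sum_ka_k\nu_k\cos k\cdot(x-y).
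\end{equation}
With independent Brownian motions $b_k$, the periodic system is
\begin{equation}\label{per}
dX=\nabla\phi(X)\,dt+\sqrt2\,db,\qquad
d\xi_k=-\omega_k(\xi_k-\chi_k(X))\,dt+\sqrt{2\omega_k}\,db_k .
\end{equation}
Let $\PP$ be the standard Gaussian law of $\xi$, with expectation $\EE$, and let $Z:=\EE e^{\phi(0)}$. If $X$ is read on the torus, (\ref{per}) is reversible for
\[
\Pi(dx,d\xi):=\Lambda^{-d}Z^{-1}e^{\phi(x)}\,dx\,\PP(d\xi).
\]
Under $\Pi$ the variables $\psi_k:=\xi_k-\chi_k(x)$ are independent standard Gaussians, independent of $x$. We write $\nabla$ and $\partial_1$ for derivatives in $x$ at fixed $\xi$. A function $F(x,\xi)$ is \emph{admissible} if it is $C^1$, periodic in $x$, and of polynomial growth together with its first derivatives. For such $F$ let
\[
\Q_\lambda(F):=\Pi\Big[\,|e_1+\nabla F|^2+\sum_k\omega_k(\partial_{\xi_k}F)^2+\lambda F^2\Big].
\]
The limit $\Lambda\to\infty$ is always taken first. Constants $c,C$ may depend on $d,z,\gamma,\kappa$, but not on $\Lambda$ or $\lambda$.

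In $d=2$ we also use $\PP$ and $\EE$ for the following fields. For $1\le r\le R$, let $\phi_{r,R}$ be the stationary centered Gaussian field whose spectral measure is $\nu$ restricted to $1/R<|k|\le1/r$. It is smooth and isotropic, it has variance $\gamma^2\log(R/r)$, and
\begin{equation}\label{log}
\EE\,\phi_{r,R}(0)\phi_{r,R}(x)=\gamma^2\int_{1/R}^{1/r}J_0(s|x|)\frac{ds}{s}
=\gamma^2\log_+\frac{R}{r\vee|x|}+O(1),
\end{equation}
where $J_0$ is the Bessel function. For $M\ge2$ put $\varphi^M:=\phi_{1,M}(M\,\cdot)$.

We use three standard Gaussian estimates: Dudley's bound, Gaussian concentration \cite{AT,Le}, and a consequence of the Sobolev embedding. Let $Y$ be a continuous centered Gaussian field.
\begin{itemize}
\item[(G1)] If $\Var Y(x)\le C$ and $\Var(Y(x)-Y(y))\le CM|x-y|$ on a fixed compact set, then $\EE\sup|Y|\le C'\sqrt{\log M}$ on that set. The second hypothesis follows from the first if $\EE|\nabla Y|^2\le CM^2$ and the set is convex.
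\item[(G2)] Suppose $|\Theta(\varphi)-\Theta(\varphi')|\le\sup_\ell|\ell(\varphi-\varphi')|$, for a family of continuous linear functionals $\ell$ with $\Var\ell(Y)\le s^2$. Then $\Var\Theta(Y)\le s^2$ and $\EE e^{p\Theta(Y)}\le\exp(p\,\EE\Theta(Y)+p^2s^2/2)$.
\item[(G3)] If $Y$ is stationary, with variance $s^2$ and spectrum in $|k|\le1/r$, then the supremum of $|Y|$ on a ball of radius $10r$ has $L^p$ norm at most $C_ps$.
\end{itemize}

Finally, let $A=\{a\le|x-v|\le a'\}$ be a planar annulus. A \emph{cutoff} for $A$ is a Lipschitz function $\theta:\R^2\to[0,1]$ that equals $1$ on $B(v,a)$ and $0$ outside $B(v,a')$. For continuous $\varphi$ define
\[
\Cp(A;\varphi):=\inf_\theta\int e^{\varphi}|\nabla\theta|^2 .
\]
Smooth cutoffs give the same infimum. We write $A(v,r):=\{r\le|x-v|\le2r\}$.

\section{Technical Lemmata}\label{sec:lem}

The first two lemmata hold in any dimension. The first is the classical argument of \cite{KV,DFGW}.

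\begin{lemma}\label{l:var}
The function $m$ is concave, $m(t)\le2t$, and
\[
tD(1/t)\le m(t)\le4tD(1/t),\qquad
D(\lambda)=\lim_{\Lambda\to\infty}\ \inf_{F\ \mathrm{admissible}}\Q_\lambda(F).
\]
The infimum may be restricted to smooth, compactly supported $F$.
\end{lemma}

\begin{proof}
Start (\ref{per}) from $\Pi$. Let $\mathcal L$ be its generator, $V:=\partial_1\phi(x)$ and $m_\Lambda(t):=E(X_1(t)-X_1(0))^2$. The displacement is odd under time reversal and $\int_0^tV\,ds$ is even, so they are orthogonal. Their difference is $\sqrt2\,b_1(t)$. Hence
\[
m_\Lambda(t)=2t-2\int_0^t(t-s)\langle V,e^{s\mathcal L}V\rangle_\Pi\,ds ,
\]
which is concave and at most $2t$. Smooth compactly supported functions form a core for the self-adjoint operator $\mathcal L$, and $\Pi[VF]=-\Pi[\partial_1F]$. Therefore
\[
\frac{\lambda^2}{2}\int_0^\infty e^{-\lambda t}m_\Lambda(t)\,dt
=1-\langle V,(\lambda-\mathcal L)^{-1}V\rangle_\Pi=\inf_F\Q_\lambda(F).
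\]
By Appendix~\ref{app}, $m_\Lambda\to m$ pointwise, and dominated convergence gives the formula for $D$.

Since $m$ is concave and nonnegative, $(1\wedge s)m(t)\le m(st)\le(1\vee s)m(t)$. Integrating against $e^{-s}ds$ shows that $2tD(1/t)$ lies between $(1-e^{-1})m(t)$ and $(1+e^{-1})m(t)$.
\end{proof}

\begin{lemma}\label{l:drag}
For every $\lambda>0$,
\[
D(\lambda)\ge\Big(1+\int\frac{k_1^2\,\nu(dk)}{\lambda+\omega_k}\Big)^{-1}.
\]
\end{lemma}

\begin{proof}
Put $a_k:=\partial_1\chi_k(x)$. By (\ref{cov}), $V=\sum_ka_k\psi_k$. Gaussian integration by parts gives $\Pi[a_k\psi_kF]=\Pi[a_k\partial_{\xi_k}F]$. Thus the identity $1=\Pi[1+\partial_1F+VF]$ can be written as
\[
1=\Pi\Big[(1+\partial_1F)+\sum_k\frac{\omega_ka_k}{\lambda+\omega_k}\,\partial_{\xi_k}F
+F\sum_k\frac{\lambda a_k\psi_k}{\lambda+\omega_k}\Big].
\]
By Cauchy--Schwarz and (\ref{cov}), $1\le\Q_\lambda(F)\big(1+\sum_kk_1^2\nu_k/(\lambda+\omega_k)\big)$. Now let $\Lambda\to\infty$.
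\end{proof}

In the rest of this section $d=2$, and we identify $\R^2$ with $\mathbb C$. Let $Q:=[-3,3]^2$. We call $f$ a \emph{chart} if it is holomorphic and injective in a neighbourhood of $Q$.

We need the following facts about the Gaussian free field (GFF); see \cite{BP}, and also \cite{MS} for (F1) and \cite{DS,Be} for (F3). Let $U$ be a bounded simply connected domain. Let $h^U$ be the GFF in $U$ with zero boundary values, normalized to have covariance $-\log|x-y|+O(1)$ on compact sets. Write $h^U_\varepsilon(x)$ for its average on the circle $\partial B(x,\varepsilon)$.
\begin{itemize}
\item[(F1)] In $U$, the whole-plane GFF (defined modulo constants) is the sum of a copy of $h^U$ and an independent Gaussian harmonic function.
\item[(F2)] If $f$ is conformal, $h^U\circ f^{-1}$ has the law of $h^{f(U)}$. On compact sets, $\Var h^U_\varepsilon(x)=\log(1/\varepsilon)+O(1)$ and $\Var(h^U_\varepsilon(x)-h^U_\varepsilon(y))\le C|x-y|/\varepsilon$.
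\item[(F3)] If $\gamma<2$ and $B\subset U$ is a closed disc, then $\varepsilon^{\gamma^2/2}\int_Be^{\gamma h^U_\varepsilon}$ converges in probability, as $\varepsilon\to0$, to an a.s.\ positive limit.
\end{itemize}

\begin{lemma}\label{l:gff}
(a) Let $f$ be a chart. For large $M$ there is a coupling of two copies $\varphi^M,\tilde\varphi^M$ such that $\EE\sup_Q|\tilde\varphi^M\circ f-\varphi^M|\le C_f\sqrt{\log M}$.

(b) If $\gamma<2$, then for every disc $B$ and every $\delta>0$,
\[
\lim_{M\to\infty}\PP\Big(\int_Be^{\varphi^M}\ge M^{\gamma^2/2-\delta}\Big)=1 .
\]
\end{lemma}

\begin{proof}
Let $U_0\subset U$ be compact, and fix $0<a<\operatorname{dist}(U_0,\partial U)$. The whole-plane GFF $h$ has spectral measure $dk/(2\pi|k|^2)$. So we may realize $\varphi^M/\gamma$ as the part of $h$ with $1<|k|\le M$. Then
\[
\Var\Big(\frac{\varphi^M(x)}{\gamma}-h_{1/M}(x)+h_a(x)\Big)
=\int_0^\infty\!\big|\mathbf 1_{(1,M]}(s)-J_0(\tfrac sM)+J_0(as)\big|^2\frac{ds}{s}\le C,
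\]
because $J_0(s)=1+O(s^2)$ at zero and $J_0(s)=O(s^{-1/2})$ at infinity. By (F1) and the mean value property, $h_{1/M}-h_a=h^U_{1/M}-h^U_a$ on $U_0$. We have thus found a jointly Gaussian coupling with
\begin{equation}\label{cpl}
\sup_{x\in U_0}\Var\big(\varphi^M(x)-\gamma h^U_{1/M}(x)\big)\le C .
\end{equation}
Part (b) follows from (\ref{cpl}), (F2), (G1) and (F3).

For (a), let $U$ be a square slightly larger than $Q$, and set $h^{f(U)}:=h^U\circ f^{-1}$. Couple $\varphi^M$ with $h^U$, and $\tilde\varphi^M$ with $h^{f(U)}$, as in (\ref{cpl}) and conditionally independently given $h^U$. For $x\in Q$, both $h^U_{1/M}(x)$ and $h^{f(U)}_{1/M}(f(x))$ have variance $\log M+O(1)$. Both are averages of $h^U$ against probability measures carried by $B(x,C/M)$, so their covariance is at least $\log M-C$. Their difference therefore has bounded variance, and so does $\tilde\varphi^M\circ f-\varphi^M$. We conclude by (G1).
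\end{proof}

We say that a curve \emph{crosses} the chart $f$ if one of its subarcs lies in $f(Q)$ and joins the images of the two vertical sides of $Q$.

\begin{lemma}\label{l:cover}
For every annulus $A$ there are finitely many charts such that any curve in $A$ joining the two boundary circles crosses one of them.
\end{lemma}

\begin{proof}
For $p\ne q$ let $f_{p,q}(w):=(p+qe^w)/(1+e^w)$ on the strip $|\operatorname{Im}w|<\pi$. This is a chart, with inverse $x\mapsto\log\frac{x-p}{q-x}$.

Choose two points $p,q$ of the curve that realize its diameter. For any other point $x$ of the curve, $pq$ is a longest side of the triangle $pxq$. The angle at $x$ is then at least $\pi/3$, which means $|\operatorname{Im}f_{p,q}^{-1}(x)|\le2\pi/3$. Between $p$ and $q$ the real part of $f_{p,q}^{-1}$ runs from $-\infty$ to $+\infty$. So $f_{p,q}^{-1}$ maps a subarc to a left-right crossing of $[-4,4]\times[-2\pi/3,2\pi/3]$.

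There is an absolute constant $\varepsilon_0>0$ with the following property. If $|p'-p|$ and $|q'-q|$ are at most $\varepsilon_0|p-q|$, then $f_{p',q'}^{-1}\circ f_{p,q}$ is defined on this rectangle and is within $1/2$ of the identity there. As $2\pi/3+1/2<3$, the curve then crosses $f_{p',q'}$. Since $|p-q|$ is at least the width of $A$, we can take $p',q'$ in a fixed finite set.
\end{proof}

\begin{lemma}\label{l:cap}
For every $\delta>0$ and $M\ge2$,
$\ \EE\big[\Cp(A(0,1);\varphi^M)^2\big]\le C_\delta M^\delta$.
\end{lemma}

\begin{proof}
We may assume that $M$ is large. For a chart $f$, let $\mathcal C_f(\varphi)$ be the infimum of $\int_{f(Q)}e^\varphi|\nabla u|^2$ over the functions $u$ equal to $0$ and $1$ on the images of the two vertical sides. Smooth functions and $H^1$ functions give the same value. The function $\log\mathcal C_f$ is $1$-Lipschitz in the supremum norm, and $\mathcal C_f(\varphi)=\mathcal C_{\rm id}(\varphi\circ f)$.

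\emph{Step 1: charts.} Let $u$ be the minimizer for $\mathcal C:=\mathcal C_{\rm id}(\varphi)$. The current $e^\varphi\nabla u$ is divergence free, is tangent to the horizontal sides, and has total flux $\mathcal C$. Its stream function $v$ can be taken equal to $0$ and $\mathcal C$ on the two horizontal sides, and $\int_Qe^{-\varphi}|\nabla v|^2=\mathcal C$. Using $v/\mathcal C$ as a competitor in the rotated problem, we get
\[
\mathcal C_{\rm id}(\varphi)\,\mathcal C_{\rm id}(-\varphi(i\,\cdot))\le1 .
\]
Since $-\varphi^M(i\,\cdot)$ has the law of $\varphi^M$, it follows that $\EE\log\mathcal C_{\rm id}(\varphi^M)\le0$. Lemma~\ref{l:gff}(a) then gives $\EE\log\mathcal C_f(\varphi^M)\le C_f\sqrt{\log M}$. By (G2) the variance of $\log\mathcal C_f(\varphi^M)$ is at most $\gamma^2\log M$. Hence $\EE\log_+\mathcal C_f(\varphi^M)\le C_f'\sqrt{\log M}$.

\emph{Step 2: annuli.} Let $f_1,\dots,f_n$ be the charts given by Lemma~\ref{l:cover} for an annulus $A$. Take smooth competitors $u_i$ for $\mathcal C_{f_i}$, and put $\rho:=\sum_i|\nabla u_i|\mathbf 1_{f_i(Q)}$. Every rectifiable curve $\sigma$ crossing $A$ has $\int_\sigma\rho\ge1$. Define $\theta(x):=1\wedge\inf_\sigma\int_\sigma\rho$, where $\sigma$ runs from $x$ to the exterior of the outer circle. This is a cutoff for $A$. Since $\rho$ is bounded and upper semicontinuous, $|\nabla\theta|\le\rho$ a.e. Thus $\Cp(A;\varphi)\le n\sum_i\mathcal C_{f_i}(\varphi)$, and
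\begin{equation}\label{elog}
\EE\log\Cp(A;\varphi^M)\le C_A\sqrt{\log M}.
\end{equation}

\emph{Step 3: moments.} Concentration for a single annulus would lose a fixed power of $M$, so we average over several. Fix $N$ disjoint concentric annuli $A_1,\dots,A_N\subset A(0,1)$. Then
\[
\Cp(A(0,1);\varphi)\le\min_i\Cp(A_i;\varphi)\le e^{\Theta(\varphi)},\qquad
\Theta(\varphi):=\frac1N\sum_{i}\log\Cp(A_i;\varphi).
\]
We can apply (G2) to $\Theta$ with the functionals $N^{-1}\sum_i\pm\varphi(x_i)$, $x_i\in A_i$. The annuli are at positive distance from each other, so (\ref{log}) allows $s^2=N^{-1}\gamma^2\log M+C_N$. Together with (\ref{elog}), this yields
\[
\EE e^{2\Theta(\varphi^M)}\le\exp\big(C_N'\sqrt{\log M}+2N^{-1}\gamma^2\log M\big).
\]
It remains to choose $N>2\gamma^2/\delta$.
\end{proof}

We now construct the map used for one band of wavelengths. Below, $\|\cdot\|$ is the operator norm.

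\begin{lemma}\label{l:map}
Let $\delta>0$. For every sufficiently large $M$ there is a map $\Phi:\R^2\times C(\R^2)\to\R^2$ with the following properties.
\begin{itemize}
\item[(i)] $\Phi(x+a;\varphi)=a+\Phi(x;\varphi(a+\cdot))$ and $|\Phi(x;\varphi)-x|\le2$.
\item[(ii)] $\Phi$ is smooth in $(x,\varphi)$ when $\varphi$ varies in a finite dimensional space. Its first two derivatives in $x$ are bounded by $C_M$. Both $\Phi(x;\cdot)$ and $\nabla\Phi(x;\cdot)$ are $C_M$-Lipschitz for the supremum norm on $B(x,4)$.
\item[(iii)] $\EE\big[e^{\varphi^M(0)}\|\nabla\Phi(y;\varphi^M)\|^2\big]\le M^\delta$ for all $|y|\le1/M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta_1,\theta_2,\dots$ be an $H^1$-dense sequence of smooth cutoffs for $A(0,1)$, and put $I_i(\varphi):=\int e^\varphi|\nabla\theta_i|^2$. As $n\to\infty$, $\min_{i\le n}I_i$ decreases to the capacity. By dominated convergence we can choose $n=n(M)$ with
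\[
\EE\min_{i\le n}I_i(\varphi^M)^2\le2\,\EE\Cp(A(0,1);\varphi^M)^2 .
\]
Define weights and a cutoff that depend smoothly on $\varphi$:
\[
p_i(\varphi):=\frac{I_i(\varphi)^{-n}}{\sum_{j\le n}I_j(\varphi)^{-n}},\qquad
\theta(x;\varphi):=\sum_{i\le n}p_i(\varphi)\theta_i(x).
\]
Two applications of Jensen's inequality give
\begin{equation}\label{soft}
\int e^\varphi|\nabla\theta(\cdot;\varphi)|^2\le\sum_ip_iI_i
\le\Big(\sum_ip_iI_i^n\Big)^{1/n}\le n^{1/n}\min_iI_i\le2\min_iI_i .
\end{equation}
Now put $\beta_v(x):=\theta(x-v;\varphi(v+\cdot))$ and
\[
\Phi(x;\varphi):=\frac{\int v\,\beta_v(x)\,dv}{\int\beta_v(x)\,dv}.
\]
The denominator is at least $\pi$, and only $|v-x|\le2$ contributes. Each $\log I_i$ is $1$-Lipschitz for the supremum norm on $B(0,2)$. These observations give (i) and (ii).

Differentiating,
\[
\nabla\Phi(y)=\frac{\int(v-\Phi(y))\otimes\nabla\beta_v(y)\,dv}{\int\beta_v(y)\,dv},
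\quad\text{so}\quad
\|\nabla\Phi(y)\|^2\le C\int|\nabla\beta_v(y)|^2dv
\]
with an absolute constant $C$. By stationarity and (\ref{soft}), the expectation in (iii) is at most
\[
C\,\EE\int e^{\varphi^M(w-y)}|\nabla\theta(w;\varphi^M)|^2dw
\le2C\,\EE\Big[e^{H}\min_{i\le n}I_i(\varphi^M)\Big],
\]
where $H:=M^{-1}\sup_{B(0,3)}|\nabla\varphi^M|$. The field $M^{-1}\nabla\varphi^M$ has bounded variance, so (G1) and (G2) give $\EE e^{2H}\le e^{C\sqrt{\log M}}$. By Cauchy--Schwarz and Lemma~\ref{l:cap}, the last display is at most $M^{o(1)}$.
\end{proof}

The last lemma is deterministic. Fix a finite set $\mathcal N\subset\{8\le|a|\le16\}$ such that every point of this ring is within distance $1$ of $\mathcal N$.

\begin{lemma}\label{l:poinc}
Let $L\ge16$, let $\varphi$ be continuous on $\R^2$, and let $u$ be smooth on the closed disc $B:=\bar B(0,10L)$. Put $I:=\int_Be^\varphi|\nabla u|^2$ and
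\[
S(x):=3\int_{B(x,24)}\frac{|\nabla u(w)|}{|w-x|}\,dw,\qquad
\mathcal R(x):=\sum_r\sum_{a\in\mathcal N}\Cp(A(x+ra,r);-\varphi)^{1/2},
\]
where $r$ runs over the powers of $2$ in $[2,L]$. Then for $x,y\in B(0,3L)$,
\[
|u(x)-u(y)|\le S(x)+S(y)+I^{1/2}\big(\mathcal R(x)+\mathcal R(y)\big).
\]
\end{lemma}

\begin{proof}
Choose a smooth cutoff for each annulus in the sum $\mathcal R(x)$. Let $\rho_x$ be the sum of the moduli of their gradients and of $3|\cdot-x|^{-1}\mathbf 1_{B(x,24)}$. Define $\rho_y$ likewise.

Let $s$ lie strictly between $u(x)$ and $u(y)$ and be a regular value of $u$ and of $u|_{\partial B}$. By Sard's theorem, almost every $s$ is regular. The set $\{u=s\}$ is a finite union of disjoint simple closed curves and arcs with endpoints on $\partial B$. One of them, say $\sigma$, separates $x$ from $y$ in $B$, and so meets the segment $[x,y]$ at a point $w$. By symmetry assume $\ell:=|w-x|\le|w-y|$, so that $\ell\le3L$. The curve $\sigma$ surrounds $x$, surrounds $y$, or reaches $\partial B$. In each case it contains a point at distance at least $\ell$ from $w$.

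If $\ell<16$, then $\sigma$ has a subarc of length at least $\ell/2$ inside $\bar B(x,3\ell/2)$. If $\ell\ge16$, take the power $r$ of $2$ with $8r\le\ell<16r$, and take $a\in\mathcal N$ with $|w-x-ra|\le r$. Then $\sigma$ crosses $A(x+ra,r)$. In both cases $\int_\sigma\rho_x\ge1$.

The coarea formula now gives $|u(x)-u(y)|\le\int_B(\rho_x+\rho_y)|\nabla u|$. For each cutoff we have $\int_B|\nabla\theta||\nabla u|\le I^{1/2}(\int e^{-\varphi}|\nabla\theta|^2)^{1/2}$. Optimizing over the cutoffs proves the claim.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{sec:main}

We first prove the upper bound, by constructing a trial function. Fix $\delta>0$. Take $M$ so large that Lemma~\ref{l:map} applies and
\begin{equation}\label{q}
q:=2M^{\delta-\gamma^2/2}\le(4M)^{2\delta-\gamma^2/2}.
\end{equation}
From now on $M$ is fixed. Let $R_j:=(4M)^j$, and fix $n\ge1$. For $j=1,\dots,n$, let $\phi_j$ be the part of the periodic field $\phi$ with modes in the band $1/R_j<|k|\le M/R_j$. These bands are disjoint. Define
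\[
\Phi_j(y):=R_j\,\Phi\big(y/R_j;\phi_j(R_j\,\cdot)\big),\qquad
Y_0:=x,\qquad Y_j:=\Phi_j(Y_{j-1}),
\]
and $F:=(Y_n-x)\cdot e_1$. By Lemma~\ref{l:map}(i) and (ii), $F$ is admissible, and
\begin{equation}\label{disp}
|Y_j-x|\le2(R_1+\dots+R_j)\le4R_j=R_{j+1}/M .
\end{equation}

Under $\PP$, the field $\phi_j(R_j\,\cdot)$ converges in law to $\varphi^M$, locally uniformly, as $\Lambda\to\infty$. The variables $e^{\phi_j(0)}$ are uniformly integrable, and their mean tends to $M^{\gamma^2/2}$. By Lemma~\ref{l:map}(ii), $\|\nabla\Phi(y;\varphi)\|^2$ is bounded, continuous in $\varphi$ and equicontinuous in $y$. So Lemma~\ref{l:map}(iii) gives, for $\Lambda$ large and all $j\le n$,
\[
\sup_{|y|\le R_j/M}\frac{\EE\big[e^{\phi_j(0)}\|\nabla\Phi_j(y)\|^2\big]}{\EE e^{\phi_j(0)}}\le q .
\]
Under $\Pi$, given $x$, the fields $\phi_j$ are independent, and the law of each is its $\PP$-law tilted by $e^{\phi_j(x)}$. The point $Y_{j-1}$ depends only on $x,\phi_1,\dots,\phi_{j-1}$. By (\ref{disp}) and translation covariance we obtain
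\begin{equation}\label{cond}
\Pi\big[\|\nabla\Phi_j(Y_{j-1})\|^2\ \big|\ x,\phi_1,\dots,\phi_{j-1}\big]\le q .
\end{equation}
The chain rule and successive conditioning give $\Pi[|e_1+\nabla F|^2]\le q^n$.

We turn to the derivatives in the field. If $k$ is in band $j$, then
\[
\partial_{\xi_k}Y_n=\nabla\Phi_n(Y_{n-1})\cdots\nabla\Phi_{j+1}(Y_j)\,(\partial_{\xi_k}\Phi_j)(Y_{j-1}).
\]
By (\ref{cov}), the linear map $\xi\mapsto\phi_j$ has norm $(\Var\phi_j(0))^{1/2}\le C_M$ from $\ell^2$ to $L^\infty$. Hence Lemma~\ref{l:map}(ii) gives the deterministic bound $\sum_k|\partial_{\xi_k}\Phi_j|^2\le C_MR_j^2$. On band $j$ we also have $\omega_k\le C_MR_j^{-z}$. We use (\ref{cond}) for the indices above $j$, bound $F$ by (\ref{disp}), and let $\Lambda\to\infty$. By Lemma~\ref{l:var},
\begin{equation}\label{up}
D(\lambda)\le q^n+C_M\sum_{j=1}^nR_j^{2-z}q^{n-j}+16\lambda R_n^2 ,
\end{equation}
with $C_M$ independent of $n$.

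Choose $n$ with $R_n\le\lambda^{-1/\zeta}<R_{n+1}$. Since $\zeta\le z$ and $\zeta\le2+\gamma^2/2$, inequality (\ref{q}) gives $R_j^{2-z}q^{n-j}\le R_n^{2-\zeta+2\delta}$ for $0\le j\le n$. Therefore
\[
D(\lambda)\le C_M'\,|\log\lambda|\,\lambda^{1-2/\zeta-2\delta/\zeta}.
\]
As $\delta$ is arbitrary, this is the upper bound. If $2+\gamma^2/2>z$, choose $\delta$ with $2\delta-\gamma^2/2<2-z$. Then $q<(4M)^{2-z}$, so the first two terms in (\ref{up}) are $O(R_n^{2-z})$. In this case $D(\lambda)\le C\lambda^{1-2/z}$.

\medskip
We now prove the lower bound. Since $z>2$, Lemma~\ref{l:drag} gives $D(\lambda)\ge c\lambda^{1-2/z}$ for $\lambda\le1$. This completes the proof when $\zeta=z$. So assume $\zeta=2+\gamma^2/2<z$. As $z\le4$, we then have $\gamma<2$.

Put $L:=\lambda^{-1/\zeta}$, $B:=\bar B(0,10L)$ and
\[
\mathcal W(\varphi):=\inf_{F\in C^\infty(B)}\int_Be^\varphi\big(|e_1+\nabla F|^2+\lambda F^2\big).
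\]
Its logarithm is $1$-Lipschitz in the supremum norm on $B$. We drop the field derivatives from $\Q_\lambda$ and average over the translates of $B$. For every smooth admissible $F$ this gives
\[
\Q_\lambda(F)\ge\frac{\EE\,\mathcal W(\phi)}{Z\,|B|}.
\]
Write $\phi=\phi^>+\phi^<$, where $\phi^<$ contains the modes $|k|\le1/L$. The two parts are independent, and $\mathcal W(\phi)\ge e^{\min_B\phi^<}\mathcal W(\phi^>)$. Tilting by $e^{\phi^<(0)}$ adds to $\phi^<$ its covariance function. We have $\sum_{|k|\le1/L}|k|^2\nu_k\le CL^{-2}$, so this function has gradient at most $C/L$ on $B$. By (G3), the oscillation of $\phi^<$ on $B$ therefore has bounded mean under the tilted law. Jensen's inequality yields $\EE e^{\min_B\phi^<}\ge c\,\EE e^{\phi^<(0)}$. As $\Lambda\to\infty$, $\phi^>$ converges in law to $\phi_{1,L}$ and $\EE e^{\phi^>(0)}\to L^{\gamma^2/2}$. By Fatou's lemma,
\begin{equation}\label{low}
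D(\lambda)\ge c\,L^{-\zeta}\,\EE\,\mathcal W(\phi_{1,L}).
\end{equation}

We apply Lemma~\ref{l:poinc} with $\varphi=\phi_{1,L}$, and begin by estimating $\mathcal R$. Let $A=A(x+ra,r)$ be one of its annuli, so that $A\subset\bar B(x,18r)$. Tilting by $e^{\varphi(x)}$ adds to $\varphi$ a function which, by (\ref{log}), is at least $\gamma^2\log(L/r)-C$ on $A$. Decompose $\varphi$ into the independent fields $\phi_{1,r}$ and $\phi_{r,L}$. Applying (G3) to $\nabla\phi_{r,L}$, and then (G2), we get $\EE\sup_Ae^{-\phi_{r,L}}\le C(L/r)^{\gamma^2/2}$. By scaling and symmetry, $\Cp(A;-\phi_{1,r})$ has the law of $\Cp(A(0,1);\varphi^r)$. Hence
\[
\frac{\EE\big[e^{\varphi(x)}\Cp(A;-\varphi)\big]}{\EE e^{\varphi(x)}}
\le C\Big(\frac Lr\Big)^{-\gamma^2/2}\EE\Cp(A(0,1);\varphi^r)\le L^{o(1)}
\]
by Lemma~\ref{l:cap}, uniformly in $x$ and $r$. There are $O(\log L)$ annuli, so
\begin{equation}\label{res}
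\EE\big[e^{\varphi(x)}\mathcal R(x)\big]\le L^{\gamma^2/2+o(1)}.
\end{equation}

Let $\mu(dx):=e^{\varphi(x)}dx$ and $B_\pm:=B(\pm2Le_1,L)$, and fix $0<\delta<1/4$. With probability tending to one as $L\to\infty$,
\begin{equation}\label{good}
\mu(B_\pm)\ge L^{\zeta-\delta},\qquad
\mu(B)+\int_{B_\pm}\mathcal R\,d\mu\le L^{\zeta+\delta},\qquad
\sup_B|\nabla\varphi|\le\frac{\delta}{24}\log L .
\end{equation}
The first bound is Lemma~\ref{l:gff}(b), after scaling. The second follows from (\ref{res}) and Markov's inequality, and the third from (G1).

Assume (\ref{good}). Let $F\in C^\infty(B)$ and $u:=x_1+F$. Let $I$ and $S$ be as in Lemma~\ref{l:poinc}, and put $I':=\lambda\int_BF^2d\mu$. For $x\in B_-$ and $y\in B_+$,
\[
2L\le y_1-x_1\le|u(y)-u(x)|+|F(x)|+|F(y)| .
\]
Let $\mu_\pm$ be the normalized restrictions of $\mu$ to $B_\pm$. Averaging over $\mu_-\otimes\mu_+$ and using Lemma~\ref{l:poinc}, we find
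\[
2L\le\sum_\pm\Big(\mu_\pm[S]+I^{1/2}\mu_\pm[\mathcal R]+\mu_\pm[|F|]\Big).
\]
By (\ref{good}) and $\lambda=L^{-\zeta}$, we have $\mu_\pm[\mathcal R]\le L^{2\delta}$ and $\mu_\pm[|F|]\le(L^\delta I')^{1/2}$. Moreover $e^{\varphi(x)}\le L^\delta e^{\varphi(w)}$ for $x\in B_\pm$ and $|w-x|\le24$. So, for $L$ large,
\[
\mu_\pm[S]\le\frac{CL^\delta}{\mu(B_\pm)}\int_B|\nabla u|\,d\mu
\le\frac{CL^\delta\mu(B)^{1/2}}{\mu(B_\pm)}\,I^{1/2}\le I^{1/2}.
\]
Altogether $2L\le6L^{2\delta}(I+I')^{1/2}$. Hence $\mathcal W(\varphi)\ge L^{2-4\delta}/9$ on the event (\ref{good}). By (\ref{low}),
\[
D(\lambda)\ge c\,L^{2-\zeta-4\delta}=c\,\lambda^{1-2/\zeta+4\delta/\zeta}
\]
for small $\lambda$. Since $\delta$ is arbitrary, Theorem~\ref{t3} follows, and with it Theorem~\ref{t1}.\qed

\section{Proof of Theorem \ref{thm:dummy}}\label{sec:two}
\makeatletter\def\@currentlabel{2}\makeatother\label{thm:dummy}

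By Lemma~\ref{l:var} it suffices to estimate $D(\lambda)$ as $\lambda\to0$. Lemma~\ref{l:drag} gives $D(\lambda)\ge c\lambda^{1-1/z}$ in case (i), and $D(\lambda)\ge c/|\log\lambda|$ in case (ii). We prove the matching upper bounds, and then treat (iii).

\begin{proof}[Proof of (i)]
Let $R:=\lambda^{-1/z}\ge1$. Let $\phi^<$ be the part of $\phi$ with $|k|\le1/R$, and let $\Gamma(y):=\sum_{|k|\le1/R}\nu_k\cos ky$ be its covariance. For $\Lambda$ large, $a:=-\Gamma''(0)$ is comparable to $1/R$, and
\[
|\Gamma'(y)|\le a|y|,\qquad |a+\Gamma''(y)|\le a|y|/R .
\]
Under $\Pi$ we have $\phi^<(x+y)=\Gamma(y)+\Psi(y)$, where $\Psi$ is a stationary centered Gaussian field with covariance $\Gamma$. Put
\[
\Xi:=1+\sup_{y\in\R}\frac{R^{1/2}|\Psi'(y)|+R^{3/2}|\Psi''(y)|}{1+|y|/R}.
\]
Applying (G3) on consecutive intervals of length $R$ shows that every moment of $\Xi$ is bounded uniformly in $R$.

We locate the maximum of $\phi^<$ near the particle by three steps of gradient ascent:
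\[
Y_0:=x,\qquad Y_{j+1}:=Y_j+a^{-1}(\phi^<)'(Y_j),\qquad F:=Y_3-x .
\]
Then $F$ is admissible. Let $\tau_j:=1+a^{-1}(\phi^<)''(Y_j)$. By induction on $j\le3$, the bounds above give
\[
|Y_j-x|\le CR^{1/2}\,\Xi^j,\qquad |\tau_j|\le CR^{-1/2}\,\Xi^{j+1}.
\]
We have $1+\partial_1F=\tau_0\tau_1\tau_2$. For $|k|\le1/R$ we have $\partial_{\xi_k}Y_{j+1}=\tau_j\partial_{\xi_k}Y_j+\chi_k'(Y_j)/a$, and $\sum_{|k|\le1/R}\chi_k'(y)^2=a$ for all $y$. Thus $\Pi[\sum_k(\partial_{\xi_k}F)^2]\le C/a\le CR$. Since $z\le4$,
\[
\Q_\lambda(F)\le C\big(R^{-3}+R^{1-z}+\lambda R\big)\le C'\lambda^{1-1/z}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
Put $g_k:=(\lambda+\omega_k+|k|^2)^{-1}$ and $s:=\sum_kg_kk_1^2\nu_k$. Take
\[
F:=\frac1{1+s}\sum_kg_k\,\xi_k\,\partial_1\chi_k(x).
\]
Substituting $\xi_k=\chi_k(x)+\psi_k$ after differentiation, and using (\ref{cov}), we get
\[
\Q_\lambda(F)=\Big(1-\frac{s}{1+s}\Big)^2
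+\frac{\sum_kg_k^2k_1^2\nu_k\,(|k|^2+\omega_k+\lambda)}{(1+s)^2}=\frac1{1+s}.
\]
As $\Lambda\to\infty$, $s$ tends to $\int k_1^2(\lambda+(1+\kappa)|k|^2)^{-1}\nu(dk)\asymp|\log\lambda|$.
\end{proof}

\begin{proof}[Proof of (iii)]
For $d\ge3$ the measure $\nu$ is finite. Since $F$ is periodic, Cauchy--Schwarz gives
\[
1=\Big(\Lambda^{-d}\,\EE\int(1+\partial_1F)\,dx\Big)^2
\le Z\,\EE e^{-\phi(0)}\,\Q_\lambda(F)=e^{\sum_k\nu_k}\,\Q_\lambda(F).
\]
Hence $D(\lambda)\ge e^{-\nu(\R^d)}$. By Lemma~\ref{l:var}, $m(t)/t$ is nonincreasing and lies in $[e^{-\nu(\R^d)},2]$.
\end{proof}

\appendix
\section{Existence and uniqueness}\label{app}

We show that (\ref{vol}) has a unique solution and that $m_\Lambda\to m$.

The measure $|k|^2\nu(dk)$ is finite and compactly supported. So $G_t$ and $K_t$ are jointly continuous, vanish at $x=0$, and are Lipschitz in $x$ uniformly in $t$. For the same reason, every space derivative of $\eta$ has increments of variance at most $C(|t-s|+|x-y|^2)$. By Kolmogorov's criterion, $\eta$ and $\nabla\eta$ have continuous versions, whose suprema on unit cubes have all moments. By stationarity and the Borel--Cantelli lemma, $\sup_{t\le T,\,x}|\eta(t,x)|/(1+|x|)<\infty$ almost surely.

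For almost every $(b,\eta)$, equation (\ref{vol}) is therefore an integral equation with locally Lipschitz coefficients of linear growth. Picard iteration and Gronwall's lemma give a unique global continuous solution. They also show that it depends continuously on $(\eta,G,K)$ under locally uniform convergence.

Now consider (\ref{per}). Translations act on each pair $(\xi_k,\xi_{-k})$ by rotations and preserve the system. So the law of the displacement under $\Pi$ is unchanged if we start from $X(0)=0$ and $\xi_k(0)=\chi_k(0)+\psi_k$, with $\psi$ standard Gaussian. Solving the linear equation for $\xi_k$ gives
\[
\xi_k(t)=\xi_k^0(t)+e^{-\omega_kt}\chi_k(0)+\int_0^t\omega_ke^{-\omega_k(t-s)}\chi_k(X(s))\,ds ,
\]
where the $\xi^0_k$ are independent stationary Ornstein--Uhlenbeck processes. By (\ref{cov}), $X$ solves (\ref{vol}) with $\nu$ replaced by $\sum_k\nu_k\delta_k$.

The corresponding kernels and covariances are Riemann sums, and they converge locally uniformly. The Kolmogorov bounds are uniform in $\Lambda$, so the Gaussian fields converge in law. Hence the periodic processes converge in law to $X$. Finally, at each time the drift $\nabla\phi(X)$ is a centered Gaussian vector with second moment $\sum_k|k|^2\nu_k\le C$. The fourth moment of the displacement is thus at most $C(t^2+t^4)$, uniformly in $\Lambda$, and $m_\Lambda(t)\to m(t)$ follows.

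\end{document}
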